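\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{construction}{Construction}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[THE KODAIRA DIMENSION OF MODULI OF POINTED GALOIS COVERS OF $\PP^1$]{THE KODAIRA DIMENSION OF THE MODULI SPACES OF POINTED GALOIS COVERS OF THE PROJECTIVE LINE}
\author{Claude}
\date{Autonomous unpublished manuscript}

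\begin{abstract}
We study the birational type of the moduli space of $G$-covers of the projective line with $n$ marked points on the source. To the branch data we attach an explicit number $N$, defined in terms of the relations among the local monodromies. For every finite group $G$, under mild numerical assumptions, the moduli space is of general type for $n>N$. For abelian $G$ it is uniruled for $n<N$. This locates the transition from uniruled to general type for all but finitely many Hurwitz spaces of any given abelian group. In particular, we determine the Kodaira dimension of the space of $n$-pointed uniform cyclic covers of degree $r$ with $rd$ branch points, in every genus at least two: it is rationally connected for $(r-1)n<r(rd+1)$, has Kodaira dimension $n-3$ in the case of equality, and is of general type otherwise.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. The Kodaira dimension $\kappa(X)$ of a variety $X$ is that of a smooth projective model, and the same convention applies to rational connectedness.

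One of the main reasons for studying divisors on moduli spaces of curves is to determine the birational type of these spaces. Harris and Mumford~\cite{HM82} showed in this way that $M_g$ is of general type for large odd $g$, and Logan~\cite{Log03} treated curves with marked points. More generally, Caporaso, Harris and Mazur~\cite{CHM97} proved that a high fibered power of any family of curves of genus at least two dominates a positive-dimensional variety of general type. It is rarely known how many points must be marked before such a family stops being uniruled.

The answer is known for hyperelliptic curves. The coarse space $H_{g,n}$ is uniruled for $n\leq4g+5$, by work of Benzo~\cite{Ben14} and Agostini--Barros~\cite{AB21}. Barros and Mullane~\cite{BM21} proved that it has Kodaira dimension $4g+3$ for $n=4g+6$ and is of general type for larger $n$; see also the computation of its canonical class by Schwarz~\cite{Sch20}. They also showed that the transition takes place at $n=4$ when the Weierstrass points are ordered. Their proofs require a detailed study of the singularities of spaces of admissible covers. For Hurwitz spaces of simply branched covers, see~\cite{FM21}.

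Hyperelliptic curves are the case $r=2$ of the uniform cyclic covers $y^r=f(x)$, $\deg f=rd$, of Arsie and Vistoli~\cite{AV04}. Landi~\cite{Lan23} computed the Picard group of the stack $\mathcal{H}_{r,g,n}$ of such covers of genus $g$ with $n$ marked points. His presentations show that the coarse space $H_{r,g,n}$ is rational for $3\leq n\leq rd+1$, and that for larger $n$ it is birational to a family of complete intersections over $M_{0,n}$, see~\cite[Corollary 3.7, Proposition 4.1]{Lan23}. We take this map to $M_{0,n}$ as our starting point, and we use it for covers with an arbitrary Galois group.

A \emph{branch datum} consists of a finite group $G$, a finite set $J$ of \emph{types}, and for each $j\in J$ a non-trivial conjugacy class $\Gamma_j\subset G$ and an integer $m_j\geq1$. A cover with this datum is a connected $G$-cover $C\to\PP^1$ whose branch locus is partitioned into sets $D_j$ of cardinality $m_j$, the local monodromy at the points of $D_j$ being in $\Gamma_j$. We assume that such covers exist. Distinct classes $\Gamma_j$ give the usual Hurwitz spaces, while the case where all $m_j=1$ gives those with ordered branch points. Set
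\[
b=\sum_j m_j,\qquad \mu=\max_j m_j .
\]
We denote by $X_n$ any irreducible component of the coarse moduli space of these covers with $n$ distinct ordered points on $C$, taken up to automorphisms of $\PP^1$.

\begin{definition}\label{def:N}
A \emph{relation} is a non-zero vector $\alpha\in\ZZ_{\geq0}^J$ such that the identity of $G$ is a product of $|\alpha|=\sum_j\alpha_j$ elements, $\alpha_j$ of which are taken from $\Gamma_j$. The \emph{threshold} of the datum is
\[
N=\max_{\alpha\ \text{relation}}\ \frac{\sum_j\alpha_j(m_j+1)}{|\alpha|-1}.
\]
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Fix a branch datum with $b\geq7$ or $\mu\geq5$.
\begin{enumerate}
\item Let $G$ be arbitrary and $n\geq\mu+4$. If $n>N$, then $X_n$ is of general type. If $n=N$, then $\kappa(X_n)\geq0$, and moreover $\kappa(X_n)\geq n-3$ when $n\neq\mu+4$.
\item Let $G$ be abelian. If $n<N$, then $X_n$ is uniruled.
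\end{enumerate}
\end{theorem}

For abelian groups the two parts meet.

\begin{corollary}\label{cor:abelian}
Let $G$ be abelian of exponent $e$, and suppose $\mu>2e$. Then $X_n$ is uniruled if and only if $n<N$, and it is of general type for $n>N$.
\end{corollary}

For a given abelian group, this applies to all but finitely many data with distinct classes $\Gamma_j$. For instance, for the triple covers $y^3=f_1(x)f_2(x)^2$ with $\deg f_j=m_j$ one finds
\[
N=\max\left\{\tfrac32(m_1+1),\ \tfrac32(m_2+1),\ m_1+m_2+2\right\}.
\]
When all the $m_j$ exceed $2e$, we also identify the maximal rationally connected quotient of $X_n$, see Proposition~\ref{prop:mrc}.

For arbitrary groups we obtain a bound that depends neither on the group nor on the genus. It is optimal, as hyperelliptic curves show.

\begin{corollary}\label{cor:anygroup}
Let $G$ be any finite group and $b\geq7$. Then $X_n$ is of general type for $n\geq2\mu+3$. In particular, if the branch points are ordered, five marked points always suffice.
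\end{corollary}

For the stacks of~\cite{Lan23} we get the Kodaira dimension in every case.

\begin{theorem}\label{thm:cyclic}
Let $r\geq2$ and $g\geq2$, with $d=(2g-2+2r)/r(r-1)$ an integer.
\begin{itemize}
\item If $(r-1)n<r(rd+1)$, then $H_{r,g,n}$ is rationally connected.
\item If $(r-1)n=r(rd+1)$, then $\kappa(H_{r,g,n})=n-3$.
\item If $(r-1)n>r(rd+1)$, then $H_{r,g,n}$ is of general type.
\end{itemize}
\end{theorem}

For $r=2$ the last two statements are~\cite[Theorem 1.1]{BM21}, of which we obtain a new proof.

Theorem~\ref{thm:main} leaves three things open. It does not cover $n=\mu+2$ and $n=\mu+3$ when these are at least $N$; at $n=\mu+2$ its conclusion can really fail, see Remark~\ref{rmk:exception}. It does not give the exact value of $\kappa(X_N)$ for a general datum. Finally, we do not claim that $N$ is sharp for non-abelian groups.

\subsection*{The general idea.}
The space $X_n$ is generically finite over the space $U$ of configurations of marked points and branch points on the line. On $U$ there is a finite set of volume forms, permuted by $S_n$, each of which is a wedge product of forms $\dlog\varphi$. Such a form has at most a simple pole along every divisor of every smooth model of $X_n$. We multiply all of them and get a pluricanonical form $\eta$.

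Along a given divisor, the average order of the factors exceeds the smallest one by an amount that can be read from the way in which the points collide. The form $\eta$ is regular along the divisor as soon as this amount is at least $1$. The cover enters only through one fact: the marked points lift to $C$, so the branch points falling onto a marked point must form a relation. This is the origin of the number $N$, and it replaces the analysis of the singularities of a compactification.

Conversely, let $G$ be abelian and $n<N$. A relation responsible for this inequality produces Fano complete intersections that sweep out $X_n$.

\subsection*{The structure of the paper.}
In Section~\ref{sec:description} we define $U$ and $\eta$. In Section~\ref{sec:order} we estimate the order of $\eta$ along an arbitrary divisor. In Section~\ref{sec:abelian} we give a presentation of $X_n$ for abelian $G$ and construct rationally connected fibrations on it. The results above are proved in Section~\ref{sec:final}.

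\section{Description of $X_n$ and of the form $\eta$}\label{sec:description}

\subsection{The threshold}
Throughout the paper we write
\[
c_j=n-m_j-1 .
\]
Every relation has $|\alpha|\geq2$, since the classes $\Gamma_j$ are non-trivial. Clearing denominators in Definition~\ref{def:N} gives
\begin{equation}\label{eq:threshold}
n\geq N\iff \sum_j\alpha_jc_j\geq n\ \text{ for every relation }\alpha,
\end{equation}
and the same holds with strict inequalities on both sides.

Let $r_j$ be the order of the elements of $\Gamma_j$. Then $r_j$ times the $j$-th basis vector is a relation, with ratio $(m_j+1)r_j/(r_j-1)$. Any relation has ratio at most $(\mu+1)|\alpha|/(|\alpha|-1)$. Hence the maximum in Definition~\ref{def:N} exists, and if $e$ is the exponent of $G$ then
\begin{equation}\label{eq:bounds}
\mu+1+\frac{\mu+1}{e-1}\leq N\leq2\mu+2 .
\end{equation}

We call the datum \emph{uniform cyclic} if $G=\ZZ/r\ZZ$ and there is a single type, whose monodromy is a generator. Then $\mu=rd$ for some $d$, and $X_n=H_{r,g,n}$. The relations are the positive multiples of $r$, so $N=r(rd+1)/(r-1)$.

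\subsection{The space $U$}
Let $n\geq3$. We represent a point $(p_1,\ldots,p_n)$ of $M_{0,n}$ by the vectors
\[
v_1=(0,1),\quad v_2=(1,0),\quad v_3=(1,1),\quad v_i=(1,x_i)\ \text{ for }i\geq4,
\]
and we write $[ik]=\det(v_i,v_k)$.

\begin{definition}
Let $U$ be the smooth affine variety of tuples $(p,(f_j)_{j\in J})$, where $p\in M_{0,n}$ and $f_j$ is a binary form of degree $m_j$ with $f_j(v_1)=1$ and $f_j(v_i)\neq0$ for all $i$. Let
\[
\omega_0=dx_4\wedge\cdots\wedge dx_n\wedge\bigwedge_j df_j,
\]
where $df_j$ is the wedge of the differentials of the $m_j$ free coefficients of $f_j$.
\end{definition}

The forms $f_j$ are allowed to have multiple or common roots.

Let $X_n^\circ\subset X_n$ be the dense open subset where the images $p_i$ of the marked points are distinct and are not branch points. These pointed covers have no automorphisms: an automorphism fixes three points of the line, so it is a deck transformation, and it fixes an unramified point. Thus $X_n^\circ$ carries a universal pointed cover. Taking for $f_j$ an equation of $D_j$, we get a morphism $X_n^\circ\to U$. By the Riemann existence theorem it is a finite \'etale cover of the locus where $\prod_jf_j$ is squarefree; see~\cite{RW06}.

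\subsection{The form $\eta$}
\begin{construction}
For $\sigma\in S_n$, and for $I\subset\{1,\ldots,n\}$ of cardinality $m_j+1$, set
\[
P_\sigma=\prod_{i\in\ZZ/n\ZZ}[\sigma(i)\,\sigma(i+1)],\qquad
R_{j,I}=\frac{\prod_{i<k,\ i,k\in I}[ik]}{\prod_{i\in I}f_j(v_i)} .
\]
Suppose $n\geq\mu+1$. For each $\sigma$ and each family $\mathbf I=(I_j)_{j\in J}$ with $|I_j|=m_j+1$, let
\[
\omega_{\sigma,\mathbf I}=\frac{\prod_jR_{j,I_j}}{P_\sigma}\,\omega_0 .
\]
Let $M$ be the number of pairs $(\sigma,\mathbf I)$. We define
\[
\eta=\bigotimes_{\sigma,\mathbf I}\omega_{\sigma,\mathbf I}\in H^0(U,K_U^{\otimes M}).
\]
\end{construction}

The forms $dx_4\cdots dx_n/P_\sigma$ are the well-known cell forms, or Parke--Taylor forms, on $M_{0,n}$; see~\cite{BCS10}.

\begin{lemma}\label{lem:dlog}
Up to sign, $\omega_{\sigma,\mathbf I}$ is a wedge product of forms $\dlog\varphi$, with $\varphi$ a rational function on $U$.
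\end{lemma}
\begin{proof}
For $3\leq i\leq n$, the cyclic order defined by $\sigma$ induces one on $\{1,\ldots,i\}$. Let $P^{(i)}$ be the corresponding product of brackets, so that $P^{(3)}=\pm1$ and $P^{(n)}=P_\sigma$. Let $i\geq4$, and let $k,l$ be the neighbours of $i$ in the cyclic order on $\{1,\ldots,i\}$. Modulo $dx_4,\ldots,dx_{i-1}$ we have
\[
\dlog\frac{[ki]}{[li]}\equiv\pm\frac{[kl]}{[ki][li]}\,dx_i=\pm\frac{P^{(i-1)}}{P^{(i)}}\,dx_i .
\]
The wedge of these forms is $\pm dx_4\cdots dx_n/P_\sigma$.

Now work modulo all the $dx_i$, and choose $i_0\in I_j$. The values $f_j(v_i)$ with $i\in I_j$ are $m_j+1$ linear forms in the coefficients of $f_j$. Their determinant is, up to sign, the Vandermonde product in the numerator of $R_{j,I_j}$. Hence
\[
\bigwedge_{i\in I_j\setminus\{i_0\}}\dlog\frac{f_j(v_i)}{f_j(v_{i_0})}\equiv\pm R_{j,I_j}\,df_j .
\]
Taking the wedge over all $j$ with the previous form proves the statement.
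\end{proof}

\section{Computation of the order of $\eta$ along a divisor}\label{sec:order}

In this section $n\geq5$ and $n\geq\mu+3$, so that $c_j\geq2$ for all $j$. Let $\overline X$ be a smooth projective model of $X_n$, with function field $K$. We regard $\eta$ as a rational pluricanonical form on $\overline X$. Fix a prime divisor $E\subset\overline X$, with valuation $\nu:K^*\to\ZZ$ and valuation ring $\OO$. We say that $E$ is \emph{interior} if $\CC[U]\subset\OO$. In that case $\overline X\dashrightarrow U$ is a morphism at the generic point of $E$, so $\ord_E\eta\geq0$.

Consider the integer-valued functions
\[
\phi(\sigma)=-\nu(P_\sigma),\qquad \psi_j(I)=\nu(R_{j,I}),
\]
defined on $S_n$ and on the subsets of cardinality $m_j+1$ respectively. Let $\eps_0$ be the mean of $\phi$ minus its minimum, and let $\eps_j$ be the mean of $\psi_j$ minus its minimum. Set $\eps=\eps_0+\sum_{j\in J}\eps_j$.

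\begin{lemma}\label{lem:average}
We have $\ord_E\eta\geq M(\eps-1)$.
\end{lemma}
\begin{proof}
A wedge product of forms $\dlog\varphi$ has at most a simple pole along $E$. By Lemma~\ref{lem:dlog}, for all $(\sigma,\mathbf I)$,
\[
\ord_E\omega_{\sigma,\mathbf I}=\ord_E\omega_0+\phi(\sigma)+\sum_j\psi_j(I_j)\geq-1 .
\]
The variables $\sigma$ and $I_j$ are independent. Hence the mean of this expression, which is $\ord_E\eta/M$, exceeds its minimum by $\eps$.
\end{proof}

\begin{remark}\label{rmk:invariance}
The product $P_\sigma$ has degree $2$ in each $v_i$, and $R_{j,I}$ has degree $0$ in each $v_i$. Thus $\phi$ and $\psi_j$ change only by constants if we multiply the $v_i$ or the $f_j$ by elements of $K^*$, or if we change coordinates by an element of $\mathrm{GL}_2(K)$. We may perform these operations, and renumber the points, when computing $\eps_0$ and $\eps_j$.
\end{remark}

\subsection{The condition imposed by the cover}
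Fix any system of coordinates on $\PP^1_K$. Rescale the $v_i$ and the $f_j$ so that they are \emph{primitive}: their coefficients lie in $\OO$ and do not all vanish on $E$. Set
\[
a_{ij}=\nu(f_j(v_i))\geq0,\qquad a_i=(a_{ij})_{j\in J}.
\]

\begin{lemma}\label{lem:relation}
If $a_{i_0}=0$ for some $i_0$, then every non-zero $a_i$ is a relation.
\end{lemma}
\begin{proof}
Let $\Delta\subset\overline X$ be a small disc with coordinate $\tau$, meeting $E$ transversally at a general point $\tau=0$. We may assume that $\Delta^*=\Delta\setminus\{0\}$ lies in $X_n^\circ$, that our coordinates are defined over $\Delta^*$, and that the vectors $v_i$ and the forms $f_j$ are holomorphic and non-zero at every point of $\Delta$. The function $f_j(v_i)$ vanishes to order $a_{ij}$ at $0$, and nowhere else.

Let $B_j\subset\Delta\times\PP^1$ be the curve $f_j=0$, and let $B=\sum_jB_j$. It is reduced and does not contain the central fiber. The universal cover gives an unramified $G$-covering of $(\Delta^*\times\PP^1)\setminus B$. Let $\gamma_i$ be the image of a small circle around $0$ under the section $\tau\mapsto(\tau,v_i(\tau))$. The $i$-th marked point lifts $\gamma_i$ to a closed loop, so $\gamma_i$ has trivial monodromy.

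The section $v_{i_0}$ does not meet $B$. Hence $\gamma_{i_0}$ is a meridian of the smooth connected curve $(\{0\}\times\PP^1)\setminus B$. As its monodromy is trivial, the covering extends to an unramified $G$-covering of $(\Delta\times\PP^1)\setminus B$.

The loop $\gamma_i$ bounds a holomorphic disc whose intersection number with $B_j$ is $a_{ij}$. After a small general translation in the direction of $\PP^1$, this disc meets $B$ transversally at smooth points outside the central fiber, and exactly $a_{ij}$ of these points lie on $B_j$. Therefore $\gamma_i$ is freely homotopic to a product of positively oriented meridians, $a_{ij}$ of which go around $B_j$. These have monodromy in $\Gamma_j$, and the total monodromy is trivial.
\end{proof}

\subsection{Collisions of marked points}
The points $p_1,\ldots,p_n\in\PP^1(K)$ span a subtree of the Bruhat--Tits tree of $K$; it is the metrized dual graph of their stable limit. Each of its internal edges splits $\{1,\ldots,n\}$ into a subset $S$ and its complement, both with at least two elements, and has a length $\ell_S\in\ZZ_{>0}$. We choose one side $S$ for each edge. Write $\ell=\sum_S\ell_S$.

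Choose coordinates corresponding to a vertex of this subtree, and take the $v_i$ primitive. Then $\nu[ik]$ is the length of the common part of the rays from that vertex to $p_i$ and $p_k$. It follows that, for any choice of coordinates and representatives, there are rational numbers $u_i$ with
\begin{equation}\label{eq:tree}
\nu[ik]=u_i+u_k-\frac12\sum_{S\text{ separates }i,k}\ell_S .
\end{equation}

The next formula is a version of the symmetric expression for the canonical class of $\overline M_{0,n}$, see~\cite{KM13}.

\begin{lemma}\label{lem:eps0}
We have
\[
\eps_0=\sum_S\ell_S\,\frac{(|S|-1)(n-|S|-1)}{n-1}.
\]
\end{lemma}
\begin{proof}
Let $\lambda_S(\sigma)$ be the number of pairs $\sigma(i),\sigma(i+1)$ separated by $S$. By~\eqref{eq:tree}, $\phi$ differs by a constant from $\frac12\sum_S\ell_S\lambda_S$. We always have $\lambda_S(\sigma)\geq2$. Equality holds for all $S$ at once if $\sigma$ is the cyclic order given by a planar embedding of the tree. The mean of $\lambda_S$ is $2|S|(n-|S|)/(n-1)$, and the formula follows.
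\end{proof}

\begin{lemma}\label{lem:positive}
If $\ell>0$, then $\eps_j>0$ for every $j$. If moreover $n=6$, $m_j\leq2$ and some edge has $|S|=3$, then $\eps_j\geq m_j/20$.
\end{lemma}
\begin{proof}
Fix an edge $S$, distinct indices $i,i'\in S$ and distinct indices $k,k'\notin S$. Since $c_j\geq2$, we can choose a set $H$ of $m_j-1$ further indices. Writing $Hik$ for $H\cup\{i,k\}$, we get
\[
\psi_j(Hii')+\psi_j(Hkk')-\psi_j(Hik)-\psi_j(Hi'k')=\nu\left(\frac{[ii'][kk']}{[ik][i'k']}\right).
\]
By~\eqref{eq:tree}, the right hand side is the total length of the edges separating $\{i,i'\}$ from $\{k,k'\}$, so it is positive. Hence one of $Hii'$ and $Hkk'$ does not minimize $\psi_j$. As $\psi_j$ is integer-valued, $\eps_j\geq1/\binom{n}{m_j+1}$.

Let $n=6$ and $|S|=3$. If $m_j=1$, this gives $\eps_j\geq1/15$. If $m_j=2$, choosing $H$ inside $S$ gives a non-minimizing set that meets $S$ in an odd number of elements. Choosing $H$ outside $S$ gives one that meets $S$ in an even number of elements. Hence $\eps_j\geq2/20$.
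\end{proof}

These two lemmas will be enough except for two trees, which we treat now.

\begin{lemma}\label{lem:nocollision}
Suppose $\ell=0$, and use the coordinates of Section~\ref{sec:description}. Then the $x_i$ are units of $\OO$, and
\[
\eps=\frac1n\sum_{i=1}^n\sum_{j\in J}a_{ij}c_j .
\]
If all the $a_i$ vanish, then $E$ is interior.
\end{lemma}
\begin{proof}
The brackets $[23]$ and $[1i]$ are $\pm1$. Hence all the $u_i$ in~\eqref{eq:tree} vanish, and all brackets are units. This includes $x_i=[2i]$. The points $p_i$ therefore have distinct reductions, so for each $j$ at most $m_j$ of the numbers $a_{ij}$ are non-zero. Since $\psi_j(I)=-\sum_{i\in I}a_{ij}$, the minimum of $\psi_j$ is $-\sum_ia_{ij}$, and its mean is $-\frac{m_j+1}{n}\sum_ia_{ij}$. Together with $\eps_0=0$, this gives the formula.

If all the $a_i$ vanish, the forms $f_j/f_j(v_1)$ have coefficients in $\OO$ and take unit values at all the $v_i$. Hence $\CC[U]\subset\OO$.
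\end{proof}

Suppose now that $\ell=1$ and that one side of the unique edge has two elements. By Remark~\ref{rmk:invariance} we may assume that the $v_i$ are primitive, that $\nu[12]=1$, and that all the other brackets are units. As $p_1$ and $p_2$ have the same reduction, $a_{1j}>0$ if and only if $a_{2j}>0$. Let $A$ be the set of types for which this holds. Define non-negative integers $\beta_j$ by
\[
\sum_ia_{ij}=\begin{cases}\beta_j+2&\text{if }j\in A,\\ \beta_j&\text{if }j\notin A.\end{cases}
\]

\begin{lemma}\label{lem:simplecollision}
In this situation,
\[
n(n-1)(\eps-1)\geq\sum_{j\in A}c_j(c_j-1)+\sum_{j\notin A}m_j(m_j+1)+(n-1)\sum_{j\in J}c_j\beta_j-2n .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:eps0}, $n(n-1)(\eps_0-1)=-2n$. Fix $j$, and put $a=\sum_ia_{ij}$ and $Z=\{i\mid a_{ij}>0\}$. The value $\psi_j(I)$ is $1-\sum_{i\in I}a_{ij}$ if $\{1,2\}\subset I$, and $-\sum_{i\in I}a_{ij}$ otherwise. Its mean is
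\[
\frac{m_j(m_j+1)}{n(n-1)}-\frac{m_j+1}{n}\,a .
\]
The reduction of $f_j$ has at most $m_j$ roots. If $j\notin A$, then $|Z|\leq m_j$ and $1\notin Z$. Some $I$ contains $Z$ and omits $1$, so the minimum of $\psi_j$ is $-a$, and
\[
\eps_j=\frac{m_j(m_j+1)}{n(n-1)}+\frac{c_j\beta_j}{n}.
\]
If $j\in A$, then $|Z|\leq m_j+1$. Some $I$ contains $Z$, so the minimum is at most $1-a$. Using $m_j+1=n-c_j$ we get
\[
\eps_j\geq\frac{m_j(m_j+1)}{n(n-1)}-1+\frac{c_j(\beta_j+2)}{n}=\frac{c_j(c_j-1)}{n(n-1)}+\frac{c_j\beta_j}{n}.
\]
Summing over $j$ concludes.
\end{proof}

\subsection{Regularity of $\eta$}

\begin{proposition}\label{prop:regular}
Suppose that $n\geq N$, that $\sum_jm_j(m_j+1)>2n$, and that one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $n\geq\mu+4$ and $b\geq5$;
\item the datum is uniform cyclic and $n\geq\max(7,\mu+3)$.
\end{enumerate}
Then $\ord_E\eta\geq0$ for every $E$. The inequality is strict in each of the following cases:
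\begin{enumerate}[label=\textup{(\roman*)}]
\item $n>N$ and $E$ is not interior;
\item $\ell>0$, and either $n\geq\mu+5$ or \textup{(b)} holds.
\end{enumerate}
\end{proposition}
\begin{proof}
Interior divisors have $\ell=0$ and $\ord_E\eta\geq0$, so we may assume that $E$ is not interior. By Lemma~\ref{lem:average}, it is enough to show that $\eps\geq1$, with strict inequality in cases (i) and (ii).

\textbf{Case $\ell=0$.} We use Lemma~\ref{lem:nocollision}. If no $a_i$ vanishes, then $\eps\geq\min_jc_j\geq2$. Otherwise some $a_i$ vanishes, and some other one does not, since $E$ is not interior. The latter is a relation by Lemma~\ref{lem:relation}. By~\eqref{eq:threshold} we get $\eps\geq1$, and $\eps>1$ if $n>N$.

\textbf{Case $\ell=1$, with two elements on one side.} We use Lemma~\ref{lem:simplecollision}. If $A$ is empty, then $\eps>1$ because $\sum_jm_j(m_j+1)>2n$. Let $A$ be non-empty.

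Suppose that (b) holds, and let $j$ be the only type. At most $m_j+1<n$ of the $a_i$ are non-zero. By Lemma~\ref{lem:relation}, $a_{1j}$ and $a_{2j}$ are positive multiples of $r$, so $\beta_j\geq2$. Then $(n-1)c_j\beta_j\geq4(n-1)>2n$, and $\eps>1$.

Suppose that (a) holds, so that all $c_j\geq3$. If some $\beta_j$ is positive, then $(n-1)c_j\beta_j\geq3(n-1)>2n$, and $\eps>1$. If all the $\beta_j$ vanish, then $a_3=0$ and $a_1$ is the indicator vector of $A$. This vector is a relation by Lemma~\ref{lem:relation}, so~\eqref{eq:threshold} gives
\[
\sum_{j\in A}c_j(c_j-1)\geq2\sum_{j\in A}c_j\geq2n .
\]
Hence $\eps\geq1$. The first inequality is strict if $n\geq\mu+5$, and the second is strict if $n>N$.

\textbf{The remaining cases.} We use Lemma~\ref{lem:eps0}. If $\ell\geq2$, then $\eps_0\geq2(n-3)/(n-1)\geq1$. If $\ell=1$, both sides have at least three elements, and $n\geq7$, then $\eps_0\geq2(n-4)/(n-1)\geq1$. In both situations $\eps>1$ by Lemma~\ref{lem:positive}.

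We are left with $\ell=1$, $n=6$ and $|S|=3$. Here (a) holds, so $\mu\leq2$ and $b\geq5$. By Lemmas~\ref{lem:eps0} and~\ref{lem:positive}, $\eps\geq4/5+b/20>1$.
\end{proof}

\begin{corollary}\label{cor:kodaira}
Under the assumptions of Proposition~\ref{prop:regular}, we have $\kappa(X_n)\geq0$. If $n\geq\mu+5$ or \textup{(b)} holds, then $\kappa(X_n)\geq n-3$. If $n>N$, then $X_n$ is of general type.
\end{corollary}
\begin{proof}
The form $\eta$ is a non-zero regular pluricanonical form on $\overline X$, so $\kappa(X_n)\geq0$.

By Lemma~\ref{lem:nocollision}, the functions $x_4,\ldots,x_n$ have poles only along divisors with $\ell>0$. Under the second assumption $\eta$ vanishes along these divisors. Hence $\eta^k,x_4\eta^k,\ldots,x_n\eta^k$ are regular for large $k$, and $\kappa(X_n)\geq n-3$.

Finally, let $\varphi_1,\ldots,\varphi_s$ generate the algebra $\CC[U]$. They have poles only along divisors that are not interior. If $n>N$, then $\eta^k$ and the $\varphi_i\eta^k$ are regular for large $k$. They define the generically finite map $\overline X\dashrightarrow U$, so $X_n$ is of general type.
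\end{proof}

\section{Rationally connected fibrations of $X_n$ for abelian $G$}\label{sec:abelian}

Let $G$ be abelian, written additively, with $\Gamma_j=\{g_j\}$. The $g_j$ generate $G$, and $\sum_jm_jg_j=0$. For the purpose of induction, in this section we allow some $g_j$ to be zero and $J$ to be empty. Let
\[
\Lambda=\Big\{\alpha\in\ZZ^J\ \Big|\ \sum_j\alpha_jg_j=0\Big\},\qquad T=\Lambda\otimes\CC^* .
\]
The relations are the non-zero elements of $\Lambda$ with non-negative entries. The inclusion $\Lambda\subset\ZZ^J$ gives an isogeny of tori $\rho=(\rho_j):T\to(\CC^*)^J$, whose kernel the exponential map identifies with $G$. An element $\alpha\in\Lambda$ defines a cocharacter $s\mapsto s^\alpha$ of $T$, with $\rho_j(s^\alpha)=s^{\alpha_j}$.

\subsection{A presentation of $X_n$}
For $n\geq3$, define
\[
Y_n=\{(p,(f_j),t_1,\ldots,t_n)\in U\times T^n\mid t_1=1,\ \rho_j(t_i)=f_j(v_i)\text{ for all }i,j\}.
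\]
This is a $G^{n-1}$-torsor over $U$. For uniform cyclic data, its equations are those of~\cite[Section 2.2]{Lan23}.

\begin{lemma}\label{lem:presentation}
For $n\geq3$, the variety $X_n$ is birational to $Y_n$. For $n\leq2$, it is unirational.
\end{lemma}
\begin{proof}
Let $\prod_jf_j$ be squarefree, and let $m=(m_j)\in\Lambda$. Consider the quotient of
\[
\{(v,t)\in(\CC^2\setminus\{0\})\times T\mid\rho_j(t)=f_j(v)\text{ for all }j\}
\]
by the action $z\cdot(v,t)=(zv,z^mt)$ of $\CC^*$. It is a $G$-covering of the complement in $\PP^1$ of the roots of the $f_j$, with monodromy $g_j$ around the roots of $f_j$. Its points over $p_i$ are the elements $t_i\in T$ with $\rho_j(t_i)=f_j(v_i)$.

Since $G$ is abelian, this is the only $G$-covering with these local monodromies. Its automorphism group over $\PP^1$ is $G$, which acts simply transitively on the fiber over $p_1$. Hence the moduli space is irreducible, and the dense open subset of $Y_n$ where $\prod_jf_j$ is squarefree maps bijectively to $X_n^\circ$.

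For $n\leq2$, the space $X_n$ is dominated by the variety of tuples $((f_j),t_1,t_2)$, with $f_j$ any form of degree $m_j$ such that $\rho_j(t_i)=f_j(v_i)$ for $i=1,2$. This is the product of $T^2$ and an affine space.
\end{proof}

\subsection{Forgetting the support of a relation}
Let $A\subset J$. We get a new datum, with types $J\setminus A$, by replacing $G$ with its quotient by $G_A=\langle g_j\mid j\in A\rangle$. We denote the objects attached to it by $\Lambda'$, $T'$ and $Y_n'$. If $A=J$, then $Y_n'=M_{0,n}$.

The projection $\Lambda\to\Lambda'$ is surjective, with kernel $\Lambda\cap\ZZ^A$. Hence $T\to T'$ is surjective, and its kernel is a torus $T_A$, which $\rho$ maps onto $(\CC^*)^A$ with kernel $G_A$. We obtain a surjective morphism
\[
q_A:Y_n\longrightarrow Y_n' .
\]
A fiber of $q_A$ is a $G_A^{n-1}$-torsor over the space of forms $(f_j)_{j\in A}$. For $i\geq2$, the monodromy around $f_j(v_i)=0$ is $g_j$ in the factor corresponding to $i$. So the fibers are smooth and connected, of dimension $\sum_{j\in A}m_j$.

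Fix $p\in M_{0,n}$, and suppose $c_j>0$. Let $L_j\subset\CC^n$ be the space of vectors $(f(v_1),\ldots,f(v_n))$, with $f$ a form of degree $m_j$. It has codimension $c_j$. Let $\mathbb S=(\CC^*)^n/\CC^*$ be the dense torus of $\PP^{n-1}$. For $k\geq1$, let $W_{j,k}\subset\PP^{n-1}$ be the subscheme defined by $(s_1^k,\ldots,s_n^k)\in L_j$. It is cut out by $c_j$ equations of degree $k$.

\begin{lemma}\label{lem:transversal}
The intersection of $W_{j,k}$ with each $\mathbb S$-orbit in $\PP^{n-1}$ is empty, or smooth of codimension $c_j$ in that orbit. In particular, $W_{j,k}$ is a smooth complete intersection.
\end{lemma}
\begin{proof}
By Lagrange interpolation, any $m_j+1$ of the coordinates are independent on $L_j$. This proves the first statement for $k=1$. The general case follows because the $k$-th power map is \'etale on each orbit. At every point, the differentials of the equations are thus already independent along the orbit.
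\end{proof}

\begin{proposition}\label{prop:fibration}
Let $n\geq3$, and suppose that some relation $\alpha$ satisfies $\sum_j\alpha_jc_j<n$. Then there is a non-empty $A\subset J$ such that the fibers of $q_A$ are rationally connected.
\end{proposition}
\begin{proof}
We describe the fiber $F$ through a point $(p,(f_j),(t_i))$. Its points have torus coordinates $t_iw_i$, with $w_i\in T_A$ and $w_1=1$.

Suppose first that $c_j\leq0$ for some $j$, and take $A=\{j\}$. Then forms of degree $m_j$ take arbitrary values at $v_1,\ldots,v_n$. So $F$ is a bundle of affine spaces over the torus $T_A^{n-1}$, and it is rational.

Suppose now that all the $c_j$ are positive. Dividing $\alpha$ by an integer, we may assume that it is primitive in $\Lambda$. Let $A$ be its support, and set $\mathbb T=T_A^n/T_A$. A form of degree $m_j$ is determined by its values at the $v_i$, hence
\[
F\simeq\{w\in\mathbb T\mid(f_j(v_i)\rho_j(w_i))_i\in L_j\text{ for all }j\in A\}.
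\]
The cocharacter $\alpha$ embeds $\mathbb S$ in $\mathbb T$. The fiber of $F\to\mathbb T/\mathbb S$ over the class of $w\in\mathbb T$ is $Z_w\cap\mathbb S$, where
\[
Z_w=\{s\in\PP^{n-1}\mid(f_j(v_i)\rho_j(w_i)s_i^{\alpha_j})_i\in L_j\text{ for all }j\in A\}.
\]
This is an intersection of $\mathbb S$-translates of the varieties $W_{j,\alpha_j}$. As $\rho:\mathbb T\to\mathbb S^A$ is surjective, these translates are general when $w$ is general.

Let $w$ be general, and put $c=\sum_{j\in A}c_j\leq n-1$. We apply Lemma~\ref{lem:transversal} and Kleiman's theorem on general translates~\cite{Kle74} on each $\mathbb S$-orbit. We get that $Z_w$ meets each orbit in a smooth subscheme of codimension $c$, or not at all. Therefore $Z_w$ is a non-empty smooth complete intersection, in which $Z_w\cap\mathbb S$ is dense.

The sum of the degrees of its equations is $\sum_j\alpha_jc_j\leq n-1$. If $c=n-1$, all the equations are linear and $Z_w$ is a point. Otherwise $Z_w$ is a Fano manifold, so it is rationally connected by~\cite{Cam92,KMM92}. A variety that dominates a rationally connected variety with rationally connected general fibers is rationally connected, by~\cite[Corollary 1.3]{GHS03}. Since $\mathbb T/\mathbb S$ is a torus, this applies to $F$.
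\end{proof}

\section{Computation of $\kappa(X_n)$}\label{sec:final}

\subsection{Proof of the main results}
We need one more observation, which lets us keep $n$ close to the threshold.

\begin{lemma}\label{lem:monotone}
Suppose that the covers have genus at least $2$ and that $n\geq3$. If $X_n$ is of general type, so is $X_{n+1}$.
\end{lemma}
\begin{proof}
The general fiber of $X_{n+1}\to X_n$ is birational to $C$. For a fibration in curves, the Kodaira dimension of the total space is at least the sum of those of the base and of the general fiber, by~\cite{Vie77}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assumption that $b\geq7$ or $\mu\geq5$ gives
\begin{equation}\label{eq:enough}
\sum_jm_j(m_j+1)\geq\mu(\mu+1)+2(b-\mu)>2(2\mu+3).
\end{equation}
It also gives $b\geq5$, so the genus is at least $2$ by the Riemann--Hurwitz formula.

Let $n_1=\max(\lfloor N\rfloor+1,\mu+4)$. By~\eqref{eq:bounds}, $n_1\leq2\mu+3$. By~\eqref{eq:enough}, the assumptions of Proposition~\ref{prop:regular} hold for $n_1$, in case (a). Corollary~\ref{cor:kodaira} and Lemma~\ref{lem:monotone} show that $X_n$ is of general type for all $n\geq n_1$. If $n=N\geq\mu+4$, the same assumptions hold for $n$, and Corollary~\ref{cor:kodaira} gives the rest of (1).

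Let $G$ be abelian and $n<N$. If $n\leq2$, then $X_n$ is unirational of positive dimension by Lemma~\ref{lem:presentation}. If $n\geq3$, then by~\eqref{eq:threshold} and Proposition~\ref{prop:fibration} the birational model $Y_n$ is covered by rationally connected varieties of positive dimension. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:abelian} and~\ref{cor:anygroup}]
If $\mu>2e$, then $\mu\geq5$, and~\eqref{eq:bounds} gives $N>\mu+3$. So Theorem~\ref{thm:main} covers every $n$. As a variety with $\kappa\geq0$ is not uniruled, the first Corollary follows. For the second, $n\geq2\mu+3$ implies both $n\geq\mu+4$ and $n>N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Here $\mu=rd$ and $N=r(\mu+1)/(r-1)$. The condition $g\geq2$ means that $\mu\geq5$ or $r=\mu=4$.

Let $n<N$. For $n\leq2$ we use Lemma~\ref{lem:presentation}. For $n\geq3$, the map $Y_n\to M_{0,n}$ has rationally connected fibers by Proposition~\ref{prop:fibration}. Hence $Y_n$ is rationally connected by~\cite[Corollary 1.3]{GHS03}.

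Let $N\leq n\leq\lfloor N\rfloor+1$. Since $\mu\geq r$, we have $N>\mu+2$, so $n\geq\mu+3\geq7$. Moreover $\mu(\mu+1)>2n$. Indeed, this follows from~\eqref{eq:enough} if $\mu\geq5$, while for $r=\mu=4$ we have $n=7$. Hence Corollary~\ref{cor:kodaira} applies in case (b). Together with Lemma~\ref{lem:monotone}, it shows that $H_{r,g,n}$ is of general type for all $n>N$, and that $\kappa(H_{r,g,n})\geq n-3$ for $n=N$.

Finally, let $n=N$, that is, $r(n-\mu-1)=n$. By Lemma~\ref{lem:transversal}, each fiber of $Y_n\to M_{0,n}$ is open in a smooth complete intersection of $n-\mu-1$ hypersurfaces of degree $r$ in $\PP^{n-1}$. This has trivial canonical bundle. The Kodaira dimension of the total space of a fibration is at most that of the general fiber plus the dimension of the base, see~\cite[Theorem 6.12]{Uen75}. Hence $\kappa(H_{r,g,n})\leq n-3$.
\end{proof}

\begin{remark}\label{rmk:exception}
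The assumption $n\geq\mu+4$ in Theorem~\ref{thm:main} cannot simply be dropped. Let $n\geq5$, and let $G$ be the quotient of $(\ZZ/n\ZZ)^n$ by the diagonal. Take $n$ types, with $g_j$ the images of the basis vectors and all $m_j=n-2$. The entries of a relation are congruent to each other modulo $n$, so $|\alpha|\geq n$, with equality for $\alpha=(1,\ldots,1)$. Therefore $N=n=\mu+2$.

Each $L_j$ is the hyperplane $\sum_iy_i/Q_i=0$, where $Q_i=\prod_{k\neq i}[ik]$. The substitution $t_i=(Q_i/Q_1)^{(1,\ldots,1)}t_i'$ turns the equations of $Y_n$ into $\sum_i\rho_j(t_i')=0$, and these do not involve $p$. So $Y_n$ is a product with $M_{0,n}$ as a factor, and it is uniruled.
\end{remark}

\subsection{The maximal rationally connected quotient}
Below the threshold, $X_n$ need not be rationally connected. The part of it that is not uniruled is again a moduli space of pointed covers.

\begin{proposition}\label{prop:mrc}
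Let $G$ be abelian of exponent $e$, let $n\geq3$, and suppose that $m_j>2e$ for all $j$. Apply Proposition~\ref{prop:fibration} repeatedly, each time passing to the new datum, for as long as its assumption holds. Let $A$ be the set of all the types removed. If $A=J$, then $X_n$ is rationally connected. Otherwise the map $q_A$, which sends a pointed cover $C$ to $C/G_A$, is the maximal rationally connected fibration of $X_n$.
\end{proposition}
\begin{proof}
The map $q_A$ is the composite of the fibrations obtained at each step. Hence its general fiber is rationally connected, by~\cite[Corollary 1.3]{GHS03}. If $A=J$, its target is $M_{0,n}$, and the same result shows that $X_n$ is rationally connected.

Suppose $A\neq J$. Every relation of the last datum satisfies $\sum_j\alpha_jc_j\geq n$. Since $c_j<n$, no basis vector is a relation, so all the local monodromies of this datum are non-trivial. By~\eqref{eq:threshold}, $n$ is at least its threshold. The exponent of $G/G_A$ divides $e$, so the target of $q_A$ is not uniruled, by Corollary~\ref{cor:abelian}. A fibration with rationally connected general fiber over a base that is not uniruled is the maximal rationally connected fibration.
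\end{proof}

\end{document}
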